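\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mf}{\mathcal{M}_f}
\newcommand{\Mfhat}{\widehat{\mathcal{M}_f}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cl}{cl}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cvt}[thm]{Convention}
\numberwithin{equation}{section}

\title[The completion of the manifold of metrics]{The Completion of the Manifold of Riemannian Metrics by Way of the Harmonic Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Summary of results}

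Write $\M$ for the space of smooth Riemannian metrics on a closed manifold $M$ of dimension $n\ge1$, and $d$ for the distance function of its $L^2$ metric. Let $\Mfhat$ be the set of measurable, positive semidefinite symmetric $(0,2)$-tensor fields of finite volume, where two fields are identified if at almost every point they are equal or both degenerate. We give a short, self-contained proof of the main theorem of Clarke's thesis \cite[Thm.~5.25]{thesis}, published as \cite[Thm.~5.17]{completion}.

\begin{thm*}[Clarke]
$(\M,d)$ is a metric space, and the inclusion $\M\subset\Mfhat$ extends to a natural bijection $\Omega$ from the completion $\overline{\M}$ onto $\Mfhat$.
\end{thm*}

The full statement, which describes $\Omega$ by Clarke's $\omega$-convergence, is Theorem~\ref{thm:main}. We derive it from an explicit formula that gives $d$ up to a bounded factor. For two metrics $g_0,g_1$, let $q(x)$ be the largest $s\in[0,1]$ such that $sg_0\le g_1$ and $sg_1\le g_0$ at $x$. With $\mu_{g_i}$ denoting the volume densities, set
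\begin{equation}\label{eq:intro}
 D(g_0,g_1)^2:=\int_M(1-q^n)^2\,\max\{\mu_{g_0},\mu_{g_1}\}.
\end{equation}

\begin{thm*}
On all of $\M$ we have $\frac1n D\le d\le 8\sqrt n\,2^{n/4}D$.
\end{thm*}

\subsection{Motivation}

The hard part of Clarke's theorem is to bound $d$ from above. One needs short paths of \emph{smooth} metrics, with estimates that persist as the endpoints degenerate or blow up. The straight segment from $g_0$ to $g_1$ is unsuitable, since its midpoint can have far more volume than either end. The harmonic mean
\[
 m=2\,(g_0^{-1}+g_1^{-1})^{-1}
\]
does not have this defect, because $m\le2g_0$ and $m\le2g_1$. It is also smooth, and it is close to $g_0$ and $g_1$ wherever these are close to each other. We will see that the two straight segments from $g_0$ to $m$ to $g_1$ always realize the distance up to a dimensional constant. No other path is constructed in this paper.

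\subsection{Overview of previous work}

The $L^2$ metric goes back to Ebin \cite{ebin}; its geodesics and curvature were found by Freed and Groisser \cite{FG} and by Gil-Medrano and Michor \cite{GM}. Clarke's proof \cite{thesis,completion} first completes subsets of $\M$ with uniform upper and lower bounds, and then removes the bounds in stages by cutoff and exhaustion arguments. He later showed that the topology of $d$ is that of an integrated fiber distance \cite{topology}. In \cite[Thm.~3.8]{cat0}, using the completion theorem, he proved the identity $d^2=\int d_x^2$, where $d_x$ is a Riemannian distance on the scalar products at $x$.

The shortest route to the completion that we know of combines two more recent papers. Cavallucci and Su \cite[App.~B]{CS} reprove this identity by patching nearly minimizing polygons in the fibers with a partition of unity. Starting from the identity, Cavallucci \cite{cav} completes the fiber as a warped product involving $SL(n)/SO(n)$, sketches the density of smooth sections using the theorems of Lusin, Dugundji and Nash, and invokes the completeness of $L^2$ spaces with metric targets. Our proof needs neither the identity nor the distance $d_x$, and it involves no patching, geodesics or extension theorems. It rests on simultaneous diagonalization and the standard properties of ordinary $L^2$ spaces. The route through $d_x$ also gives the exact value of $d$ and the CAT(0) property. These later results are not part of the theorem above, and we do not reprove them.

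Several ingredients are borrowed. Comparing $d$ with an integral over the fibers, and extracting pointwise limits by the Riesz--Fischer argument, are ideas from \cite[\S\S3.1, 4.1]{thesis}. So are shrinking a metric in order to move it cheaply \cite[Prop.~4.1]{thesis} and the integrable exponent $-3/4$ along straight segments \cite[\S5.3]{thesis}. The quantity $-\log q$ is Thompson's metric \cite{thompson}, and $m$ is twice the parallel sum of Anderson and Duffin \cite{AD}. In K\"ahler geometry, Darvas \cite{darvas} compares path distances with explicit integrals by passing through a potential that lies below both endpoints; $m$ plays a similar part here. Our contribution is the distance $D$ and its comparison with $d$ by means of $m$.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:first} we show that $D$ is a metric and compare it with $d$. Section~\ref{sec:cauchy} assigns a limit to each Cauchy sequence, and Section~\ref{sec:completion} shows that every element of $\Mfhat$ is such a limit.

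\section{Preliminaries}\label{sec:prelim}

This section contains the definitions and the linear algebra that we need. Volumes are taken with densities, so $M$ need not be orientable.

\subsection{The manifold of metrics $\M$}

For $x\in M$, let $\M_x$ and $\cl(\M_x)$ be the cones of positive definite and positive semidefinite symmetric bilinear forms on $T_xM$. We write $a\le b$ when $b-a\in\cl(\M_x)$. For $a\in\M_x$ and a symmetric form $h$, put $|h|_a^2:=\tr(a^{-1}ha^{-1}h)$. The $L^2$ metric and the length of a piecewise $C^1$ path $g_t$ in $\M$ are given by
\[
 \|h\|_{\tilde g}^2:=\int_M|h|_{\tilde g}^2\,\mu_{\tilde g},
 \qquad L(g_t):=\int_0^1\|g_t'\|_{g_t}\,dt .
\]
The infimum of the lengths of paths from $g_0$ to $g_1$ is $d(g_0,g_1)$. The completion $\overline\M$ consists of the $d$-Cauchy sequences, with distance $\lim_k d(g_k^0,g_k^1)$, modulo the equivalence relation of being at distance zero.

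A \emph{semimetric} is a section $\tilde g$ of $S^2T^*M$ with $\tilde g(x)\in\cl(\M_x)$ for all $x$. For Lebesgue measurable semimetrics, $g_0\sim g_1$ means that for a.e.\ $x$, either $g_0(x)=g_1(x)$ or neither form is positive definite. We let $\Mf$ be the set of measurable semimetrics of finite volume, so that $\Mfhat=\Mf/{\sim}$. Distinct smooth metrics differ on an open set, so $\M$ injects into $\Mfhat$.

\subsection{Conventions}

\begin{cvt}
A reference metric $g\in\M$ is fixed throughout, and $\|\cdot\|_2$ is the norm of $L^2(M,\mu_g)$. For $a\in\cl(\M_x)$ we put
\[
 r(a):=\det\big(g(x)^{-1}a\big)^{1/4}.
\]
Functions of forms, such as $r$, are applied to tensor fields pointwise.
\end{cvt}

Thus $\mu_{\tilde g}=r(\tilde g)^2\mu_g$. A measurable semimetric lies in $\Mf$ exactly when $r(\tilde g)\in L^2$, and for $\tilde g\in\M$,
\begin{equation}\label{eq:norm}
 \|h\|_{\tilde g}=\big\|\,r(\tilde g)\,|h|_{\tilde g}\big\|_2 .
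\end{equation}

Given $a\in\M_x$ and $b\in\cl(\M_x)$, there is a basis in which $a=I$ and $b=\diag(\lambda_1,\dots,\lambda_n)$. In terms of these eigenvalues,
\begin{equation}\label{eq:diag}
 r(b)=r(a)\prod_i\lambda_i^{1/4},\qquad |b-a|_a^2=\sum_i(\lambda_i-1)^2 .
\end{equation}
In particular $a\le b$ implies $r(a)\le r(b)$. The same holds trivially when $a$ is degenerate, since then $r(a)=0$.

\section{First metric properties of $\M$}\label{sec:first}

We study the integrand of \eqref{eq:intro} at a single point, and then prove the two inequalities between $D$ and $d$.

\subsection{An explicit metric on $\Mfhat$}

\begin{dfn}
For $a,b\in\cl(\M_x)$, let
\begin{align*}
 q(a,b)&:=\max\{s\in[0,1]\mid sa\le b\text{ and }sb\le a\},\\
 \rho(a,b)&:=\max\{r(a),r(b)\}\,\big(1-q(a,b)^n\big).
\end{align*}
For $g_0,g_1\in\Mf$, let $D(g_0,g_1):=\|\rho(g_0,g_1)\|_2$.
\end{dfn}

This agrees with \eqref{eq:intro}, so $D$ does not depend on $g$. The integrand is measurable, because the pairs of matrices with $q\ge s$ form a closed set for each $s$. If $a\in\M_x$ and the $\lambda_i$ are as in \eqref{eq:diag}, then $q(a,b)$ is the smallest of the numbers $\lambda_i$ and $1/\lambda_i$. Equivalently,
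\begin{equation}\label{eq:q}
 1-q(a,b)=\max_i\frac{|\lambda_i-1|}{\max\{1,\lambda_i\}} .
\end{equation}

\begin{lem}\label{lem:rho}
The function $\rho$ is a pseudometric on $\cl(\M_x)$ with the following properties.
\begin{enumerate}
\item $|r(a)-r(b)|\le\rho(a,b)\le\max\{r(a),r(b)\}$.
\item $\rho(a,b)=0$ if and only if $a=b$ or $r(a)=r(b)=0$.
\item If $a\in\M_x$, then $\rho(a_k,a)\to0$ if and only if $a_k\to a$.
\end{enumerate}
\end{lem}

\begin{proof}
Symmetry and (2) are clear, since $q(a,b)=1$ exactly when $a=b$. Given $a,b,c$, put $u:=q(a,b)^n$ and $v:=q(b,c)^n$. Chaining the inequalities that define $q$ gives $q(a,c)^n\ge uv$. From $b\ge q(a,b)\,a$ we get
\[
 r(b)\ge q(a,b)^{n/4}\,r(a)\ge u\,r(a).
\]
Hence $r(a)-r(b)\le r(a)(1-u)\le\rho(a,b)$, and (1) follows. In the triangle inequality we may assume $r(a)\ge r(c)$, and then
\[
 \rho(a,c)\le r(a)(1-uv)=r(a)(1-u)+u\,r(a)(1-v)\le\rho(a,b)+\rho(b,c).
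\]
Finally, let $a\in\M_x$. By \eqref{eq:q}, $a_k\to a$ if and only if $q(a,a_k)\to1$. This gives (3), because $r(a)>0$ and $r$ is continuous.
\end{proof}

By the lemma and Minkowski's inequality, $D$ is a finite pseudometric on $\Mf$, and $D(g_0,g_1)=0$ exactly when $g_0\sim g_1$. So $D$ is a metric on $\Mfhat$.

\subsection{The lower bound on $d$}

Since $D$ satisfies the triangle inequality, it is enough to compare it with the $L^2$ metric infinitesimally.

\begin{prop}\label{prop:lower}
For $g_0,g_1\in\M$ we have $D(g_0,g_1)\le n\,d(g_0,g_1)$.
\end{prop}

\begin{proof}
For $a,b\in\M_x$, the inequality $1-q^n\le n(1-q)$ together with \eqref{eq:q} and \eqref{eq:diag} gives
\[
 \rho(a,b)\le n\max\{r(a),r(b)\}\,|b-a|_a .
\]
Let $g_t$ be a $C^1$ path in $\M$. Both $g_t(x)$ and $g_t'(x)$ are continuous on the compact set $[0,1]\times M$. Therefore, as $\epsilon\downarrow0$,
\[
 \rho(g_t,g_{t+\epsilon})\le n\epsilon\,r(g_t)\,|g_t'|_{g_t}+o(\epsilon)
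\]
uniformly in $t$ and $x$. Take $\epsilon=1/N$. By the triangle inequality and \eqref{eq:norm},
\[
 D(g_0,g_1)\le\sum_{j=0}^{N-1}D(g_{j/N},g_{(j+1)/N})
 \le\frac nN\sum_{j=0}^{N-1}\|g'_{j/N}\|_{g_{j/N}}+o(1).
\]
The right side tends to $nL(g_t)$ as $N\to\infty$. For a piecewise $C^1$ path, add the resulting estimates for the pieces.
\end{proof}

\subsection{The upper bound on $d$}

We now measure the path through the harmonic mean. Put $C(n):=8\sqrt n\,2^{n/4}$.

\begin{prop}\label{prop:upper}
For $g_0,g_1\in\M$ we have $d(g_0,g_1)\le C(n)\,D(g_0,g_1)$.
\end{prop}

\begin{proof}
The average of the dual metrics $g_0^{-1}$ and $g_1^{-1}$ is a smooth metric on $T^*M$. Its dual $m=2(g_0^{-1}+g_1^{-1})^{-1}$ therefore belongs to $\M$, and so does the segment $\gamma_t:=(1-t)g_0+tm$, $t\in[0,1]$.

Fix a point, and a basis in which $g_0=I$ and $g_1=\diag(\lambda_i)$. Then $m=\diag(2\lambda_i/(\lambda_i+1))$, so
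\[
 \gamma_t=\diag(1+t\sigma_i),\qquad \sigma_i:=\frac{\lambda_i-1}{\lambda_i+1}\in(-1,1).
\]
By \eqref{eq:q} we have $|\sigma_i|\le1-q\le1-q^n$, where $q=q(g_0,g_1)$. Thus $r(g_0)|\sigma_i|\le\rho(g_0,g_1)$. Since $1-t\le1+t\sigma_i\le2$, we find for $t<1$ that
\begin{align*}
 r(\gamma_t)^2\,|\gamma_t'|_{\gamma_t}^2
 &=r(g_0)^2\sum_i\frac{\sigma_i^2}{(1+t\sigma_i)^{3/2}}\prod_{j\ne i}(1+t\sigma_j)^{1/2}\\
 &\le n\,2^{n/2}\,(1-t)^{-3/2}\,\rho(g_0,g_1)^2 .
\end{align*}
This inequality makes no reference to the basis and holds at every point. By \eqref{eq:norm},
\[
 d(g_0,m)\le L(\gamma_t)\le\sqrt n\,2^{n/4}D(g_0,g_1)\int_0^1(1-t)^{-3/4}\,dt
 =\tfrac12C(n)\,D(g_0,g_1).
\]
Both $m$ and $D$ are symmetric in $g_0$ and $g_1$, so $d(g_1,m)$ obeys the same bound.
\end{proof}

Together, the two propositions give the second theorem of the introduction.

\begin{thm}\label{thm:compare}
On $\M$ we have $\frac1nD\le d\le C(n)D$. In particular, $(\M,d)$ is a metric space, and $d$ and $D$ have the same Cauchy sequences in $\M$.
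\end{thm}

\begin{rmk}
If $g_0,g_1\in\M$ agree outside a measurable set $E$, then Lemma~\ref{lem:rho}(1) gives $d(g_0,g_1)\le C(n)\big(\sqrt{\Vol(E,g_0)}+\sqrt{\Vol(E,g_1)}\big)$. So Clarke's small-volume estimate \cite[Prop.~4.1]{thesis} is, up to the value of the constant, a special case.
\end{rmk}

\section{Cauchy sequences and $\omega$-convergence}\label{sec:cauchy}

Here we show that a Cauchy sequence in $\M$ has a $D$-limit in $\Mfhat$, and that this is also its limit in Clarke's sense.

\subsection{The definition of $\omega$-convergence}

The \emph{deflated sets} of a semimetric $\tilde g$ and of a sequence $\{g_k\}$ in $\M$ are
\[
 X_{\tilde g}:=\{x\mid r(\tilde g(x))=0\},\qquad
 X_{\{g_k\}}:=\{x\mid \inf_k r(g_k(x))=0\}.
\]

\begin{dfn}[{\cite[\S4.1]{thesis}}]\label{dfn:omega}
Let $g_\infty$ be a measurable semimetric. A $d$-Cauchy sequence $\{g_k\}$ in $\M$ \emph{$\omega$-converges} to $[g_\infty]$ if
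\begin{enumerate}
\item $X_{g_\infty}=X_{\{g_k\}}$ up to a nullset,
\item $g_k\to g_\infty$ almost everywhere outside $X_{\{g_k\}}$, and
\item $\sum_kd(g_k,g_{k+1})<\infty$.
\end{enumerate}
A $d$-Cauchy sequence \emph{$\omega$-subconverges} to $[g_\infty]$ if one of its subsequences $\omega$-converges to $[g_\infty]$.
\end{dfn}

Conditions (1) and (2) depend only on the class $[g_\infty]$, and they determine that class. Hence a sequence has at most one $\omega$-limit.

\subsection{Existence and uniqueness of the limit}

We first treat a single fiber, and then pass to $M$ as in the usual proof that $L^2$ is complete.

\begin{lem}\label{lem:fiber}
If $\{a_k\}\subset\M_x$ is $\rho$-Cauchy, then either $r(a_k)\to0$, or $a_k$ converges to an element of $\M_x$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rho}(1), $r(a_k)$ converges. Suppose that the limit is positive. Then $q(a_k,a_l)\to1$ as $k,l\to\infty$, so for some $K$ we have $\frac12a_K\le a_k\le2a_K$ whenever $k\ge K$. These bounds define a compact subset of $\M_x$, so a subsequence converges to some $a\in\M_x$. By Lemma~\ref{lem:rho}(3) it also converges with respect to $\rho$. Since the sequence is Cauchy, $\rho(a_k,a)\to0$, and Lemma~\ref{lem:rho}(3) gives $a_k\to a$.
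\end{proof}

\begin{prop}\label{prop:limit}
If $\{g_k\}\subset\M$ and $\sum_kd(g_k,g_{k+1})<\infty$, then there is $g_\infty\in\Mf$ such that $D(g_k,g_\infty)\to0$ and $\{g_k\}$ $\omega$-converges to $[g_\infty]$.
\end{prop}

\begin{proof}
Let $g_\infty(x):=\lim g_k(x)$ wherever this limit exists in $\M_x$, and let $g_\infty(x):=0$ elsewhere. This is a measurable semimetric. Put $T_k:=\sum_{j\ge k}\rho(g_j,g_{j+1})$. By Minkowski's inequality, monotone convergence and Proposition~\ref{prop:lower},
\[
 \|T_k\|_2\le n\sum_{j\ge k}d(g_j,g_{j+1}).
\]
So $T_1\in L^2$ and $\|T_k\|_2\to0$. For a.e.\ $x$ we thus have $T_1(x)<\infty$, which makes $\{g_k(x)\}$ a $\rho$-Cauchy sequence. Lemma~\ref{lem:fiber} leaves two cases at such a point.
\begin{itemize}
\item $r(g_k(x))\to0$. Then $g_\infty(x)=0$, and $x$ lies in both $X_{g_\infty}$ and $X_{\{g_k\}}$.
\item $g_k(x)\to g_\infty(x)\in\M_x$. Then the positive numbers $r(g_k(x))$ have a positive limit, and $x$ lies in neither set.
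\end{itemize}
This proves $\omega$-convergence. In both cases $\rho(g_l(x),g_\infty(x))\to0$ by Lemma~\ref{lem:rho}. Letting $l\to\infty$ in $\rho(g_k,g_l)\le T_k$ gives $\rho(g_k,g_\infty)\le T_k$ a.e. It follows that $r(g_\infty)\le r(g_1)+T_1$ a.e., so $g_\infty\in\Mf$, and that $D(g_k,g_\infty)\le\|T_k\|_2\to0$.
\end{proof}

\begin{thm}\label{thm:limit}
Every $d$-Cauchy sequence in $\M$ converges in $(\Mfhat,D)$, and its limit is the unique class to which it $\omega$-subconverges. Two $d$-Cauchy sequences have the same limit if and only if they are equivalent.
\end{thm}

\begin{proof}
A $d$-Cauchy sequence is $D$-Cauchy, and it has a subsequence satisfying condition (3) of Definition~\ref{dfn:omega}. By Proposition~\ref{prop:limit} this subsequence has a $D$-limit $[g_\infty]$, which is then the $D$-limit of the whole sequence. By the same proposition, every subsequence satisfying (3) has $\omega$-limit $[g_\infty]$. The remaining subsequences have no $\omega$-limit, by definition.

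If $\{g_k^0\}$ and $\{g_k^1\}$ have limits $[g^0_\infty]$ and $[g^1_\infty]$, then Theorem~\ref{thm:compare} gives
\[
 \tfrac1nD(g^0_\infty,g^1_\infty)\le\lim_{k\to\infty}d(g_k^0,g_k^1)\le C(n)\,D(g^0_\infty,g^1_\infty).
\]
This proves the last assertion.
\end{proof}

\section{The completion of $\M$}\label{sec:completion}

What is left is to approximate an arbitrary element of $\Mf$ by smooth metrics.

\subsection{Density of the smooth metrics}

We use the familiar splitting of a metric into a volume factor and a part of determinant one (see \cite{ebin,FG}). It handles degenerate and unbounded semimetrics in the same step.

\begin{prop}\label{prop:dense}
$\M$ is dense in $(\Mfhat,D)$.
\end{prop}

\begin{proof}
Let $\tilde g\in\Mf$ and $f:=r(\tilde g)\in L^2$. Without changing $[\tilde g]$, we may assume that $\tilde g=0$ wherever $f=0$. Set $H:=\log(f^{-4/n}g^{-1}\tilde g)$ where $f>0$, and $H:=0$ elsewhere. Then $H$ is a measurable section of the vector bundle of traceless, $g$-self-adjoint endomorphisms of $TM$, and
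\[
 \tilde g=f^{4/n}\,g\,e^{H}.
\]
Smooth sections of a vector bundle are dense among its $L^2$ sections. So we can choose a smooth section $H_k$ of this bundle within $L^2$-distance $2^{-k}$ of the bounded section $\chi_{\{|H|\le k\}}H$. The errors are summable, so $H_k\to H$ a.e. We also choose smooth functions $u_k\to f$ in $L^2$ and put $f_k:=(u_k^2+k^{-2})^{1/2}$. These functions are smooth and positive, and $f_k\to f$ in $L^2$ because $f\ge0$. Define
\[
 g_k:=f_k^{4/n}\,g\,e^{H_k}\in\M,\qquad \hat g_k:=f^{4/n}\,g\,e^{H_k}\in\Mf .
\]
Since $H_k$ is traceless, $r(g_k)=f_k$ and $r(\hat g_k)=f$.

The forms $g_k$ and $\hat g_k$ are proportional, and $q(g_k,\hat g_k)^n=s^4$ with $s:=\min\{f,f_k\}/\max\{f,f_k\}$. From $1-s^4\le4(1-s)$ we get $\rho(g_k,\hat g_k)\le4|f_k-f|$, so $D(g_k,\hat g_k)\to0$.

By Lemma~\ref{lem:rho}, the functions $\rho(\hat g_k,\tilde g)$ are bounded by $f$ and tend to zero a.e. Dominated convergence gives $D(\hat g_k,\tilde g)\to0$. Hence $D(g_k,\tilde g)\to0$.
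\end{proof}

\subsection{Proof of the main result}

We can now state and prove Clarke's theorem in its complete form.

\begin{thm}\label{thm:main}
For each class in $\overline\M$ there is exactly one element of $\Mfhat$ to which all sequences in the class $\omega$-subconverge. The resulting map $\Omega:\overline\M\to\Mfhat$ is a bijection. It restricts to the identity on $\M$ and is independent of the reference metric. It is an isometry for the metric
\[
 \bar d([g_0],[g_1]):=\lim_{k\to\infty}d(g_k^0,g_k^1)
\]
on $\Mfhat$, where $\{g_k^i\}$ is any sequence in $\M$ that $\omega$-subconverges to $[g_i]$. Moreover, $\frac1nD\le\bar d\le C(n)D$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:limit}, $\Omega$ is well defined and injective, and it sends the class of a sequence to its $D$-limit. In particular it fixes $\M$ and, like $D$, does not depend on $g$. By Proposition~\ref{prop:dense}, each element of $\Mfhat$ is the $D$-limit of a sequence in $\M$. That sequence is $d$-Cauchy by Theorem~\ref{thm:compare}, so $\Omega$ is surjective.

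The sequences that $\omega$-subconverge to $[g_i]$ are precisely the members of $\Omega^{-1}[g_i]$. Thus $\bar d$ is well defined, being the metric of $\overline\M$ carried over by $\Omega$. The bounds on $\bar d$ follow by taking limits in Theorem~\ref{thm:compare}.
\end{proof}

\end{document}
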